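\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{subsection}

\newcommand{\Cf}{\mathfrak{C}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Jcal}{\mathcal{J}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Nbb}{\mathbb{N}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\coef}[2]{\la #1 \mid \cdot \mid #2 \ra}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Spe}{\operatorname{Sp}_{\mathrm{ess}}}
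\newcommand{\gap}{\operatorname{gap}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}

\title[Markov Laplacians on $q$-deformations]{The spectra of Markov Laplacians on $q$-deformations of compact semisimple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Whether every ergodic random walk on a compact simple Lie group has a spectral gap is a long-standing problem. We solve the corresponding problem, in a sharp form, for the $q$-deformation $K_q$ ($0<q<1$) of any simply connected compact semisimple Lie group $K$. The spectral gap of an arbitrary state on $C(K_q)$, or of an arbitrary translation-invariant Markov generator, agrees with the smallest of $\operatorname{rank}K$ explicit second moments, up to constants that depend only on $K$ and $q$. Convergence to the Haar state takes place at this rate in total variation. The gap vanishes only for processes confined to a proper Levi subgroup. Furthermore, the essential spectrum of every convolution operator on $K_q$ is the union of the spectra of its restrictions to the maximal Levi subgroups. This determines which Markov generators have compact resolvent. No centrality, symmetry, or regularity is assumed.
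\end{abstract}

\maketitle

\section{Introduction}

A translation-invariant Markov process on a compact Lie group $K$ is governed by an equation
\[
\partial_t u+\square u=0,
\]
and the spectrum of $\square$ tells how fast the process spreads over $K$. For the Laplace--Beltrami operator, this spectrum consists of the Casimir eigenvalues. For other generators it is poorly understood. Suppose, for instance, that $K$ is simple and $\square f=f-f*\mu$, where the probability measure $\mu$ has finite support generating a dense subgroup. The \emph{spectral gap problem} asks whether $0$ is isolated in the spectrum \cite{GJS}. The answer is affirmative when the support consists of matrices with algebraic entries, by deep results of Bourgain--Gamburd \cite{BG1,BG2} and Benoist--de Saxc\'e \cite{BdS}. To our knowledge it is open in general, even for $SU(2)$; see \cite{PS} for recent work.

On the $q$-deformation $K_q$, the analogy with the Laplace--Beltrami operator leads in two directions. Lee \cite{Lee} constructed Laplacians from the quantum Casimir elements and computed their spectra, which are discrete. He also proved that their heat semigroups are not Markov. Translation-invariant quantum Markov semigroups, on the other hand, have a well-developed general theory \cite{CFK}, but their generators are usually not central, so representation theory does not diagonalize them. We call these generators \emph{Markov Laplacians}.

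This paper determines the spectral gap, up to constants, and the essential spectrum of every random walk and every Markov Laplacian on $K_q$.

To state the results, let $x_i$ be the diagonal matrix coefficient of a unit highest weight vector in the $i$-th fundamental corepresentation. For a state $\phi$ on $C(K_q)$, put
\[
\delta(\phi)=\min_i\,\phi(1-x_i^*x_i).
\]
For $SU_q(n)$, the $x_i$ are the leading principal quantum minors. For $SU_q(2)$, one has $\delta(\phi)=\phi(\gamma^*\gamma)$ in the usual notation. Let $h$ be the Haar state and let $\phi^n$ be the $n$-th convolution power of $\phi$. Let $1-\gap(\phi)$ be the spectral radius of convolution by $\phi$ on the orthogonal complement of the constants in $L^2(K_q)$. We prove the following (Theorems~\ref{thm:gap} and \ref{thm:Levy gap}).
\begin{itemize}
\item There are constants $c,C>0$, depending only on $K$ and $q$, such that every state $\phi$ satisfies
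\[
c\,\delta(\phi)\leq\gap(\phi)\leq C\,\delta(\phi),\qquad \|\phi^n-h\|\leq 4e^{-c\,\delta(\phi)\,n}.
\]
\item One has $\delta(\phi)=0$ if and only if $\phi$ is concentrated on a proper Levi subgroup. In particular, every ergodic random walk on $K_q$ has a spectral gap.
\item The analogous estimates hold for every Markov Laplacian.
\end{itemize}
These conclusions are much stronger than what can hold on $K$. There, a finitely supported measure never converges to the Haar measure in total variation, and a measure with $\delta>0$ may be carried by a finite subgroup.

The essential spectrum obeys an exact formula (Theorems~\ref{thm:HVZ} and \ref{thm:Levy ess}). It resembles the HVZ theorem for many-body Hamiltonians \cite[Section~XIII.5]{RS}, with Levi subgroups in place of cluster decompositions.
\begin{itemize}
\item The essential spectrum of convolution by any bounded functional, on $L^2(K_q)$ or on $C(K_q)$, is the union of the spectra of its restrictions to the maximal Levi subgroups.
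\item The essential spectrum of a Markov Laplacian starts at the smallest rate of exit from a maximal Levi subgroup. The resolvent is compact if and only if all these rates are infinite. This happens exactly when the process has a density with respect to $h$ at all positive times.
\end{itemize}

Two features of the case $q<1$ are responsible. First, the convolution algebra of $K_q$ is graded by the Demazure product on the Weyl group. Informally:
\begin{center}
\emph{A random walk on $K_q$ never returns to a smaller Schubert cell.}
\end{center}
This yields the essential spectrum. It also shows that weak convergence to $h$ becomes norm convergence after one squaring. Second, because $h$ is not a trace, the Fourier transform of a state is a contraction for two different inner products. Comparing them shows that a walk moves a definite distance away from every proper Levi subgroup within about $1/\delta(\phi)$ steps.

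Our main external input is Soibelman's representation theory of $C(K_q)$ \cite{VS,So}, in the form given by Neshveyev--Tuset \cite{NT}, together with the Reshetikhin--Yakimov description of $h$ \cite{RY}. The rank one tensor product rules in Lemma~\ref{lem:rank one} are well known, and the grading follows quickly from them. Concerning random walks, the closest earlier result that we know is the classification of idempotent states on $SU_q(2)$ by Franz--Skalski--Tomatsu \cite{FST}. It decides when Ces\`aro means converge weakly to $h$ on that quantum group, but gives no rate. Ergodicity on finite quantum groups is treated in \cite{McC}, and central walks on free orthogonal quantum groups in \cite{Fr}. That the gap is governed by a few small representations is reminiscent of Aldous' conjecture, proved in \cite{CLR}, although the proofs are unrelated.

The paper is organized as follows. Section~\ref{sec:prelim} collects the facts about $K_q$ that we need. Section~\ref{sec:Demazure} establishes the grading and realizes restriction to a Levi subgroup as a limit. Section~\ref{sec:ess} computes the essential spectrum, and Section~\ref{sec:gap} estimates the gap. Section~\ref{sec:Levy} passes to continuous time.

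We make no claim about the classical problem. Our constants are obtained by compactness, and we do not control them as $q\to1$.

Finally, we fix some notation. Inner products are conjugate linear in the first argument. The closed linear span of a set $X$ is $[X]$. The essential spectrum $\Spe(A)$ is the set of $z$ for which $A-z$ is not Fredholm. An operator $A$ is \emph{accretive} if $A+A^*\geq0$. The letters $c$ and $C$ denote positive constants that depend only on $K$ and $q$ and may change from line to line.

\section{The \texorpdfstring{$q$}{q}-deformation and its convolution algebra}\label{sec:prelim}

We fix $0<q<1$ and a nontrivial simply connected compact semisimple Lie group $K$ with maximal torus $T$. General references for this section are \cite{NTbook,VY}; see also \cite[Section~6]{Lee}.

\subsection{Matrix coefficients}\label{subsec:coef}

Let $\alpha_i$ and $\varpi_i$ ($i\in I$) be the simple roots and the fundamental weights. Put $\rho=\sum_i\varpi_i$ and $q_i=q^{(\alpha_i,\alpha_i)/2}$. Let $W$ be the Weyl group, with simple reflections $s_i$, length function $\ell$, and longest element $w_0$.

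A \emph{corepresentation} is always finite-dimensional and unitary. Equivalently, it is an integrable $*$-representation of the quantized enveloping algebra, whose raising and lowering generators are $E_i$ and $F_i$. The irreducible ones are denoted by $V(\lambda)$. The matrix coefficients $\coef{\xi}{\eta}$ span the Hopf $*$-algebra $(\Cf^\infty(K_q),\Delta,\epsilon)$. We order tensor products so that
\[
\coef{\xi\otimes\xi'}{\eta\otimes\eta'}=\coef{\xi}{\eta}\,\coef{\xi'}{\eta'}.
\]
The quantum group $K_q$ is coamenable: on the universal completion $C(K_q)$, the counit is bounded and the Haar state $h$ is faithful. We write $L^2(K_q)$ for the GNS space of $h$, and $L^2_0(K_q)$ for the orthogonal complement of $1$.

Let $Q$ act on vectors of weight $\nu$ by $q^{-2(\rho,\nu)}$. Let $(u_{jk})$ be the matrix of a corepresentation $V$ in an orthonormal weight basis $(v_j)$, with $Qv_j=d_jv_j$. Then the conjugate corepresentation $\overline V$ has, in the basis $(\bar v_j)$, the unitary matrix
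\begin{equation}\label{eq:conjugate}
\big(d_j^{1/2}\,u_{jk}^*\,d_k^{-1/2}\big)_{j,k}.
\end{equation}

For a dominant weight $\varpi$, let $x_\varpi$ be the diagonal coefficient of a unit highest weight vector of $V(\varpi)$, and put $x_i=x_{\varpi_i}$. If $V$ is irreducible with a unit lowest weight vector $v$ of weight $-\varpi$, then \eqref{eq:conjugate} gives
\[
\coef{v}{v}=x_\varpi^*,\qquad \coef{\bar v}{\bar v}=x_\varpi .
\]

\subsection{Convolution operators}

The dual space $M=C(K_q)^*$ is a Banach algebra with product $\phi\psi=(\phi\otimes\psi)\Delta$ and unit $\epsilon$. On the set of states, which is compact and metrizable in the weak* topology, the product is jointly continuous.

Each $\phi\in M$ acts on every corepresentation by the matrix $\hat\phi=(\phi(u_{jk}))$. This gives an injective contractive homomorphism from $M$ to the $C^*$-algebra $\ell^\infty$ of bounded families in $\prod_\lambda\End(V(\lambda))$. Let $c_0\subseteq\ell^\infty$ be the ideal of families that vanish at infinity. If $\phi$ is a state, then applying it to $(u_{jk})$ and to \eqref{eq:conjugate} gives
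\begin{equation}\label{eq:two contractions}
\|\hat\phi\|\leq1,\qquad\|Q^{1/2}\hat\phi\,Q^{-1/2}\|\leq1 .
\end{equation}

Let $L^1=L^1(K_q)$ be the closure in $M$ of the set of $\phi$ for which $\hat\phi$ is finitely supported. It is a two-sided ideal, and its image is dense in $c_0$. By the Schur orthogonality relations, it consists of the functionals that are normal in the GNS representation of $h$.

The convolution operator of $\phi$ is $\phi\triangleright=(\id\otimes\phi)\Delta$.

\begin{lem}\label{lem:Fredholm}
Let $\phi\in M$.
\begin{enumerate}
\item On $L^2(K_q)$, the operator $\phi\triangleright$ is invertible (resp.\ Fredholm) if and only if $\hat\phi$ is invertible in $\ell^\infty$ (resp.\ in $\ell^\infty/c_0$).
\item On $C(K_q)$, it is invertible (resp.\ Fredholm) if and only if $\phi$ is invertible in $M$ (resp.\ in $M/L^1$).
\item On either space, if $\phi\triangleright$ is Fredholm and $\hat\phi$ is invertible on each $V(\lambda)$, then $\phi\triangleright$ is invertible.
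\end{enumerate}
\end{lem}

\begin{proof}
By Schur orthogonality, $\phi\triangleright$ acts on $L^2(K_q)$ as the orthogonal sum of the blocks of $\hat\phi$, each with finite multiplicity. This gives (1).

In (3), the range is closed and contains $\Cf^\infty(K_q)$. The kernel is zero, because the projections onto the Peter--Weyl blocks commute with $\phi\triangleright$ and separate points.

In (2), the conditions are sufficient, since elements of $L^1$ act as compact operators. Conversely, if $\phi\triangleright$ is invertible, then $\epsilon\circ(\phi\triangleright)^{-1}$ is an inverse of $\phi$. If $\phi\triangleright$ is Fredholm, then only finitely many blocks of $\hat\phi$ are singular. We correct these by adding an element of $L^1$ and apply (3).
\end{proof}

\subsection{Levi subgroups and Soibelman's representations}

For $S\subseteq I$, the \textbf{Levi subgroup} $K_q^S$ is the closed quantum subgroup generated by $T$ and the $E_i,F_i$ with $i\in S$, see \cite[Section~2]{NT}. It is \emph{proper} if $S\neq I$. The maximal ones are $K_q^{(i)}=K_q^{I\setminus\{i\}}$. A functional is \textbf{concentrated on $K_q^S$} if it factors through $C(K_q)\to C(K_q^S)$.

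Lemma~\ref{lem:Fredholm} holds for $K_q^S$, with the same proof. Every irreducible corepresentation of $K_q^S$ occurs in some $V(\lambda)$. Hence, if $\phi$ is concentrated on $K_q^S$, its spectrum on $L^2(K_q^S)$ is the spectrum of $\hat\phi$ in $\ell^\infty$.

Let $T_i\subseteq T$ be the circle given by the $i$-th simple coroot, and let $T_S=\prod_{i\in S}T_i$. The semisimple part $\tilde K_q^S$ of $K_q^S$ is the $q$-deformation of a simply connected group with maximal torus $T_S$. Its Weyl group is $W_S=\la s_i\mid i\in S\ra$, whose longest element we call $w_S$.

The fundamental corepresentation of $SU_q(2)$, with the highest weight vector listed first, and a representation $\pi$ of $C(SU_q(2))$ on $\ell^2(\Nbb)$ are given by
\[
\begin{pmatrix}\alpha&-q\gamma^*\\ \gamma&\alpha^*\end{pmatrix},\qquad
\pi(\alpha)e_n=\sqrt{1-q^{2n}}\,e_{n-1},\quad\pi(\gamma)e_n=-q^ne_n\quad(n\geq0).
\]
Composing $\pi$ with the $i$-th restriction map $C(K_q)\to C(SU_{q_i}(2))$ gives a representation $\pi_i$. For a reduced word $w=s_{i_1}\cdots s_{i_l}$, put $\pi_w=\pi_{i_1}\otimes\cdots\otimes\pi_{i_l}$. It acts on $H_w=\ell^2(\Nbb^l)$, and the tensor product is formed with $\Delta$. Representations of $C(T)$ are regarded as representations of $C(K_q)$.

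\begin{thm}\label{thm:Soibelman}
Below, $\theta$ and $\theta_w$ denote representations of $C(T)$.
\begin{enumerate}
\item Up to equivalence, $\pi_w$ does not depend on the reduced word.
\item Every representation of $C(K_q)$ is equivalent to one of the form $\bigoplus_{w}\pi_w\otimes\theta_w$. Representations $\pi_w\otimes\theta$ with different $w$ are disjoint.
\item For every finite rank projection $P$ on $H_{w_0}$, there is a projection in $C(K_q)$ that acts as $P\otimes1$ in each $\pi_{w_0}\otimes\theta$, and as $0$ in each $\pi_w\otimes\theta$ with $w\neq w_0$.
\item The GNS representation of $h$ is quasi-equivalent to $\pi_{w_0}\otimes\theta$, where $\theta$ is the multiplication representation on $L^2(T)$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) is due to Soibelman \cite{So}, see \cite[Section~2]{NT}. By \cite[Theorem~3.1]{NT}, the representations $\pi_w\otimes\ev_t$ ($t\in T$) give a finite composition series of $C(K_q)$ with subquotients $\mathcal K(H_w)\otimes C(T)$, in which $w_0$ corresponds to the smallest ideal. This implies (2) and (3). Part (4) follows from the formula in \cite{RY}, which expresses $h$ as the integral over $T$ of a faithful normal state on $\mathbb L(H_{w_0})$ composed with $\pi_{w_0}\otimes\ev_t$.
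\end{proof}

\section{Convolution and the Demazure product}\label{sec:Demazure}

Let $\Omega_w\subseteq M$ be the closed span of the functionals $\omega^w_{ab}=\la e_a,\pi_w(\cdot)e_b\ra$. We write $\Omega_i$ and $\omega^i_{ab}$ when $w=s_i$. We view the measure algebra $M(T)$, and the algebras $L^1(T')$ for subtori $T'\subseteq T$, as subalgebras of $M$.

\subsection{Rank one}

\begin{lem}\label{lem:rank one}
Let $i\in I$.
\begin{enumerate}
\item For $t\in T$, we have $\ev_t\,\omega^i_{ab}=\alpha_i(t)^{b-a}\,\omega^i_{ab}\,\ev_{s_it}$, where $\alpha_i$ is viewed as a character of $T$.
\item $\Omega_i\Omega_i\subseteq[\Omega_iL^1(T_i)]$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $T=T_i\cdot\Ker\alpha_i$. An element of $\Ker\alpha_i$ is fixed by $s_i$ and commutes with $\Omega_i$. We may therefore take $K=SU(2)$ and $\ev_t(\alpha)=z$. Then $\ev_t\otimes\pi$ sends $(\alpha,\gamma)$ to $(z\pi(\alpha),\bar z\pi(\gamma))$, while $\pi\otimes\ev_{t^{-1}}$ sends it to $(\bar z\pi(\alpha),\bar z\pi(\gamma))$. The unitary $e_n\mapsto z^{2n}e_n$ intertwines the two.

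(2) Again take $K=SU(2)$. By Theorem~\ref{thm:Soibelman}, $\pi\otimes\pi\cong\theta'\oplus(\pi\otimes\theta)$. Here $\theta'$ acts on the kernel of $\gamma$, and $\theta$ is generated by the unitary $-\gamma$ on the kernel of $\alpha$. Give $e_m\otimes e_n$ the degree $m-n$. The operator $\Delta(\alpha)=\alpha\otimes\alpha-q\gamma^*\otimes\gamma$ preserves the degree, and $\Delta(\gamma)=\gamma\otimes\alpha+\alpha^*\otimes\gamma$ raises it by one. The generator of $\theta$ is therefore a multiple of the bilateral shift, and its spectral measure is absolutely continuous.

It remains to show that $\theta'=0$. If $\Delta(\gamma)$ kills $\sum_nc_n\,e_{n+k}\otimes e_n$, then
\[
q^{k+1}\sqrt{1-q^{2n+2}}\;c_{n+1}=-\sqrt{1-q^{2(n+k+1)}}\;c_n,\qquad n\geq\max(0,-k-1).
\]
For $k<0$, this forces the first coefficient $c_{-k}$ to vanish, and then all the others. For $k\geq0$, it gives $|c_{n+1}|\geq q^{-1}|c_n|$, so a square summable solution is zero.
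\end{proof}

\subsection{The grading}

Put $M_w=[\Omega_wM(T)]$. This is the space of coefficients of the representations $\pi_w\otimes\theta$. By Theorem~\ref{thm:Soibelman}~(2), $M=\bigoplus_wM_w$, and the components $\phi_w$ of $\phi$ are cut out by central projections of $C(K_q)^{**}$. Thus $\|\phi\|=\sum_w\|\phi_w\|$, and the $\phi_w$ are positive if $\phi$ is.

The \emph{Demazure product} is the associative product $\star$ on $W$ for which $w\star s_i$ is the longer of $w$ and $ws_i$. Let $\supp w\subseteq I$ be the set of letters in a reduced word for $w$. Then $\supp(u\star w)=\supp u\cup\supp w$. For $S\subseteq I$, define
\[
r_S\phi=\sum_{w\in W_S}\phi_w,\qquad M^S=r_SM,\qquad J^S=\bigoplus_{\supp w=S}M_w,\qquad L^S=[M_{w_S}L^1(T_S)].
\]
We call $r_S\phi$ the \textbf{restriction of $\phi$ to $K_q^S$}, and we abbreviate $r_i=r_{I\setminus\{i\}}$. Note that $r_Sr_{S'}=r_{S\cap S'}$. Theorem~\ref{thm:Soibelman}~(4), applied to $\tilde K_q^S$, gives
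\begin{equation}\label{eq:LS}
L^S=[L^1(\tilde K_q^S)M(T)],\qquad L^I=L^1(K_q)\subseteq M_{w_0}.
\end{equation}

\begin{thm}\label{thm:grading}
Let $u,w\in W$ and $S\subseteq I$.
\begin{enumerate}
\item $M_uM_w\subseteq M_{u\star w}$. Hence $r_S$ is a unital algebra homomorphism.
\item $L^S$ is a two-sided ideal of $M^S$, and $M_{w_S}J^S\subseteq L^S$.
\item A product of $\ell(w_0)+1$ elements of $J^S$ lies in $L^S$.
\end{enumerate}
\end{thm}

For $S=I$, part (3) says that a convolution of $\ell(w_0)+1$ states, none of which charges a proper Levi subgroup, has a density. On a compact simple Lie group, Ragozin \cite{Rag} proved a result of this kind for \emph{central} measures.

\begin{proof}
Integrating Lemma~\ref{lem:rank one}~(1) against a measure gives
\begin{equation}\label{eq:commute}
[M(T)\Omega_i]=[\Omega_iM(T)],\qquad[L^1(T')\Omega_i]=[\Omega_iL^1(s_iT')]
\end{equation}
for every subtorus $T'$. If $\ell(ws_i)>\ell(w)$, then $[\Omega_w\Omega_i]=\Omega_{ws_i}$. Otherwise $w$ has a reduced word ending in $s_i$, and Lemma~\ref{lem:rank one}~(2) gives
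\begin{equation}\label{eq:descent}
\Omega_w\Omega_i\subseteq[\Omega_wL^1(T_i)].
\end{equation}
This proves (1). Since $W_S$ preserves $T_S$, it also shows that $L^S$ is an ideal of $M^S$.

Let $s_{i_1}\cdots s_{i_l}$ be a reduced word with support $S$. Repeated use of \eqref{eq:commute} and \eqref{eq:descent} gives
\[
\Omega_{w_S}\Omega_{i_1}\cdots\Omega_{i_l}\subseteq[\Omega_{w_S}L^1(T'_1)\cdots L^1(T'_l)],\qquad T'_k=s_{i_l}\cdots s_{i_{k+1}}T_{i_k}.
\]
Descending induction on $k$ shows that $T'_k\cdots T'_l=T_{i_k}\cdots T_{i_l}$. So the circles $T_k'$ generate $T_S$, and $L^1(T'_1)\cdots L^1(T'_l)\subseteq L^1(T_S)$. This completes the proof of (2).

Finally, suppose $u\in W_S$, $\supp w=S$, and $\ell(u\star w)=\ell(u)$. Then $\ell(us_i)<\ell(u)$ for all $i\in S$, so $u=w_S$. It follows that a product of $\ell(w_0)$ elements of $J^S$ lies in $M_{w_S}$. Now (3) follows from (2).
\end{proof}

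\subsection{Restriction as a limit}

In this subsection, we fix $S\neq I$ and put $\varpi=\sum_{i\notin S}\varpi_i$. Let $V$ be irreducible with a unit lowest weight vector $v$ of weight $-\varpi$. The vectors $v$ and $\bar v$ span mutually inverse one-dimensional corepresentations of $K_q^S$. For any corepresentation $Y$, the isometry
\[
j_n:Y\ni\xi\longmapsto v^{\otimes n}\otimes\bar v^{\otimes n}\otimes\xi\in V^{\otimes n}\otimes\overline V^{\otimes n}\otimes Y
\]
therefore satisfies
\begin{equation}\label{eq:intertwine}
\hat\psi\,j_n=j_n\hat\psi\quad\text{for all $\psi$ concentrated on $K_q^S$.}
\end{equation}

\begin{prop}\label{prop:limit}
For every $\phi\in M$, we have $\|\hat\phi\,j_n-j_n\widehat{r_S\phi}\|\to0$ as $n\to\infty$, uniformly in $Y$.
\end{prop}

\begin{proof}
Elements of $M^S$ are concentrated on $K_q^S$. By \eqref{eq:intertwine} and density, it suffices to show that $\|\hat\phi j_n\|\to0$ when $\phi=\omega^{i_1}_{a_1b_1}\cdots\omega^{i_l}_{a_lb_l}\mu$, where $\mu\in M(T)$ and some letter lies outside $S$. The factors to the right of the last such letter pass through $j_n$. We are thus reduced to $\phi=\omega^i_{ab}$ with $i\notin S$.

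Under $SU_{q_i}(2)$, the vector $v$ generates the fundamental corepresentation and is its second basis vector. The corresponding column has the entries $y_1=-q_i\pi(\gamma)^*$ and $y_2=\pi(\alpha)^*$. Put $\Theta(A)=y_1Ay_1^*+y_2Ay_2^*$. Let $\eta$ be a unit vector in a corepresentation with orthonormal basis $(\eta_k)$, and put $f_k=\pi_i(\coef{\eta_k}{\eta})e_b$. By unitarity, $\sum_k\|f_k\|^2=1$. Hence
\[
\|\hat\phi(v^{\otimes n}\otimes\eta)\|^2=\sum_{k,\,m_1,\dots,m_n}|\la e_a,y_{m_1}\cdots y_{m_n}f_k\ra|^2\leq\la e_a,\Theta^n(1)e_a\ra .
\]
On diagonal operators, $\Theta$ acts by
\[
\Theta(A)_{kk}=(1-q_i^{2k})A_{k-1,k-1}+q_i^{2k+2}A_{kk}.
\]
Thus $\Theta(1)\leq1$, and $\Theta^n(1)$ decreases to a diagonal fixed point $A$. The displayed formula gives $A_{00}=0$, and then $A=0$ by induction. Taking $\eta=\bar v^{\otimes n}\otimes\xi$ finishes the proof.
\end{proof}

Let $\Bcal$ be the closure of the image of $M$ in $\ell^\infty$. It is a Banach algebra containing $c_0$. We do not claim that it is self-adjoint.

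\begin{cor}\label{cor:limit}
Let $S\neq I$.
\begin{enumerate}
\item $(r_S\phi)(f)=\lim_n\phi(x_\varpi^{*n}x_\varpi^nf)$ for all $\phi\in M$ and $f\in\Cf^\infty(K_q)$.
\item $M^S$ is exactly the set of functionals concentrated on $K_q^S$.
\item $r_S$ extends to a contractive homomorphism of $\Bcal$.
\item If $y\in\Bcal$ is invertible in $\ell^\infty/c_0$, then $r_Sy$ is invertible in $\ell^\infty$.
\end{enumerate}
\end{cor}

\begin{proof}
Parts (1)--(3) follow directly from Proposition~\ref{prop:limit} and \eqref{eq:intertwine}. By continuity, the proposition holds for all elements of $\Bcal$. By \eqref{eq:LS}, $r_S$ vanishes on $c_0$. Now let $y'y=1-k$ with $y'\in\ell^\infty$ and $k\in c_0$. For every vector $\xi$ in a corepresentation,
\[
\|\xi\|\leq\|y'\|\,\|yj_n\xi\|+\|kj_n\xi\|\longrightarrow\|y'\|\,\|(r_Sy)\xi\|.
\]
So the blocks of $r_Sy$, which are finite-dimensional, have uniformly bounded inverses.
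\end{proof}

\section{The essential spectrum}\label{sec:ess}

\subsection{The formula and its consequences}

\begin{thm}\label{thm:HVZ}
Let $X$ stand for either $L^2$ or $C$. Then, for every $\phi\in M$,
\[
\Spe\big(\phi\triangleright\text{ on }X(K_q)\big)=\bigcup_{i\in I}\Sp\big((r_i\phi)\triangleright\text{ on }X(K_q^{(i)})\big).
\]
\end{thm}

\begin{ex}
On $L^2(SU_q(2))$, the essential spectrum of $\phi\triangleright$ is the closure of the set of Fourier coefficients of the measure $r_\emptyset\phi$ on the circle.
\end{ex}

\begin{defn}
For a state $\phi$, the \textbf{spectral gap} $\gap(\phi)$ is $1$ minus the spectral radius of $\phi\triangleright$ on $L^2_0(K_q)$.
\end{defn}

\begin{cor}\label{cor:radius}
Let $\phi$ be a state. On both spaces, the essential spectral radius of $\phi\triangleright$ is $\max_i(r_i\phi)(1)$. Moreover, $\lim_n\|\phi^n-h\|^{1/n}=1-\gap(\phi)$.
\end{cor}

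\begin{proof}
The functional $r_i\phi$ is positive, so $(r_i\phi)(1)$ is both its norm and an eigenvalue. This gives the first claim. By Lemma~\ref{lem:Fredholm}~(3), the spectral radius of $(\phi-h)\triangleright$ on either space is the supremum of $\max_i(r_i\phi)(1)$ and the moduli of the eigenvalues of its blocks. The two spectral radii therefore agree. Finally, $(\phi-h)^n=\phi^n-h$ for $n\geq1$.
\end{proof}

\subsection{Parametrices}

Let $\Bcal^S$, $\Jcal^S$, and $\Lcal^S$ be the closures in $\ell^\infty$ of the images of $M^S$, $J^S$, and $L^S$. The proof of Theorem~\ref{thm:HVZ} rests on two lemmas.

\begin{lem}\label{lem:parametrix}
Let $y\in M^S$, and suppose that $r_{S\setminus\{i\}}y$ is invertible in $M^{S\setminus\{i\}}$ for every $i\in S$. Then $y$ is invertible in $M^S/L^S$. The same holds with $\Bcal$ and $\Lcal$ in place of $M$ and $L$.
\end{lem}

\begin{proof}
The map $\sum_{S'\subseteq S}(-1)^{|S\setminus S'|}r_{S'}$ is a projection onto $J^S$. It is bounded on $\Bcal$ by Corollary~\ref{cor:limit}~(3). Hence $J^S$ (resp.\ $\Jcal^S$) is the common kernel in $M^S$ (resp.\ $\Bcal^S$) of the maps $r_{S\setminus\{i\}}$, $i\in S$.

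By assumption, $r_{S'}y$ is invertible for every $S'\subsetneq S$. Put
\[
y'=\sum_{S'\subsetneq S}(-1)^{|S\setminus S'|-1}(r_{S'}y)^{-1}.
\]
When $r_{S\setminus\{i\}}$ is applied, the terms indexed by $S'\not\ni i$ and by $S'\cup\{i\}$ cancel in pairs. Only $(r_{S\setminus\{i\}}y)^{-1}$ survives. Thus $1-yy'$ and $1-y'y$ lie in $J^S$ (resp.\ $\Jcal^S$). By Theorem~\ref{thm:grading}~(3), they are nilpotent modulo $L^S$ (resp.\ $\Lcal^S$).
\end{proof}

\begin{lem}\label{lem:Wiener}
If $y\in\Bcal^S$ is invertible in $\ell^\infty$, then $y^{-1}\in\Bcal^S$.
\end{lem}

\begin{proof}
We use induction on $|S|$. For $i\in S$, the element $r_{S\setminus\{i\}}y$ is invertible in $\ell^\infty$ by Corollary~\ref{cor:limit}~(4), and hence in $\Bcal^{S\setminus\{i\}}$. Lemma~\ref{lem:parametrix} gives $y'\in\Bcal^S$ and $k\in\Lcal^S$ with $yy'=1-k$.

The closures in $\ell^\infty$ of $L^1(\tilde K_q^S)$ and of $M(T)$ are self-adjoint. Since $\Lcal^S$ is an ideal of $\Bcal^S$, it follows from \eqref{eq:LS} that $\Lcal^S$ is self-adjoint. Therefore
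\[
\{a\in\ell^\infty\mid a\Lcal^S+\Lcal^Sa\subseteq\Lcal^S\}
\]
is a unital $C^*$-subalgebra of $\ell^\infty$. It contains $y$, and so it contains $y^{-1}$. We conclude that $y^{-1}=y'+y^{-1}k\in\Bcal^S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:HVZ}]
Replacing $\phi$ by $\phi-z\epsilon$, we must show that $\phi\triangleright$ is Fredholm if and only if every $(r_i\phi)\triangleright$ is invertible. We translate both conditions by Lemma~\ref{lem:Fredholm}.

Let $X=C$. The homomorphisms $r_i$ vanish on $L^1$, which gives one implication. The other is Lemma~\ref{lem:parametrix} with $S=I$.

Let $X=L^2$. One implication is Corollary~\ref{cor:limit}~(4). For the other, Lemma~\ref{lem:Wiener} shows that each $r_i\hat\phi$ is invertible in $\Bcal^{I\setminus\{i\}}$. By Lemma~\ref{lem:parametrix}, $\hat\phi$ is then invertible modulo $\Lcal^I=c_0$.
\end{proof}

\section{The spectral gap}\label{sec:gap}

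\subsection{The main theorem}

For a state $\phi$, put
\[
\delta_i(\phi)=\phi(1-x_i^*x_i)\in[0,1],\qquad\delta(\phi)=\min_{i\in I}\delta_i(\phi).
\]
The positive element $x_i^*x_i$ restricts to $1$ on $K_q^{(i)}$, so
\begin{equation}\label{eq:mass}
(r_i\phi)(1)\leq1-\delta_i(\phi).
\end{equation}
Also, $\delta_i(h)>0$, because $h$ is faithful and $\pi_i(x_i^*x_i)=\pi(\alpha^*\alpha)\neq1$.

\begin{thm}\label{thm:gap}
There are constants $c,C>0$, depending only on $K$ and $q$, such that every state $\phi$ on $C(K_q)$ satisfies
\[
c\,\delta(\phi)\leq\gap(\phi)\leq C\,\delta(\phi)\qquad\text{and}\qquad\|\phi^n-h\|\leq4e^{-c\,\delta(\phi)\,n}\quad(n\geq0).
\]
Moreover, $\delta(\phi)=0$ if and only if $\phi$ is concentrated on a proper Levi subgroup.
\end{thm}

Since $\|\phi^n-h\|\geq(1-\gap(\phi))^n$ for $n\geq1$, the mixing time in total variation is of order $1/\delta(\phi)$.

The proof has three steps. We first obtain weak convergence for a single state. We then obtain norm convergence, uniformly on compact sets of states. Finally, we show that $\phi^n$ enters a fixed compact set after about $1/\delta(\phi)$ steps.

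\subsection{Convergence to the Haar state}

We call a state \textbf{nondegenerate} if it is not concentrated on a proper Levi subgroup. By Corollary~\ref{cor:limit}~(2), this means that $(r_i\phi)(1)<1$ for all $i$.

\begin{prop}\label{prop:weak}
If $\phi$ is nondegenerate, then $\phi^n\to h$ in the weak* topology.
\end{prop}

\begin{proof}
Let $\Lambda$ be the set of $\lambda$ for which $\hat\phi$ has an eigenvalue of modulus one on $V(\lambda)$. We must show that $\Lambda=\{0\}$. By Corollary~\ref{cor:radius}, the essential spectrum on $L^2(K_q)$ misses the unit circle, so $\Lambda$ is finite.

Let $\xi\in V(\lambda)$ be a unit vector with $\hat\phi\xi=z\xi$ and $|z|=1$. Let $(\sigma,H,\eta)$ be the GNS triple of $\phi$, and let $U=(\sigma(u_{jk}))$ be the resulting unitary on $V(\lambda)\otimes H$. Since $\la\xi\otimes\eta,U(\xi\otimes\eta)\ra=z$, we have $U(\xi\otimes\eta)=z\,\xi\otimes\eta$. Iterating gives $\hat\phi\,\xi^{\otimes n}=z^n\xi^{\otimes n}$. So $\xi^{\otimes n}$ has isotypic components only of types in $\Lambda$. In particular, there is an $m$ such that $E_i^m\xi^{\otimes n}=0$ for all $i$ and $n$.

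Fix $i$, and let $k$ be maximal with $E_i^k\xi\neq0$. Expand $E_i^{nk}\xi^{\otimes n}$ by the $q$-multinomial theorem. Only the term with $E_i^k$ in every factor survives, and it is nonzero. Hence $nk<m$ for all $n$, so $k=0$. Thus $\xi$ is a highest weight vector, and $n\lambda\in\Lambda$ for all $n$. This forces $\lambda=0$.
\end{proof}

\begin{prop}\label{prop:square}
If states $\phi_n$ converge to $h$ in the weak* topology, then $\|\phi_n^2-h\|\to0$.
\end{prop}

\begin{proof}
Since $\phi_n^2\to h^2=h$ in the weak* topology, it suffices to show that $\{\phi_n^2\}$ is totally bounded in norm.

Let $\tau>0$. For a finite set $F\subseteq\Nbb^{\ell(w_0)}$, let $p\in C(K_q)$ be the projection that Theorem~\ref{thm:Soibelman}~(3) attaches to the span of the $e_a$, $a\in F$. As $h\in M_{w_0}$, we can choose $F$ so that $h(p)>1-\tau^2$. For large $n$, we have $\phi_n(p)>1-\tau^2$. Then $\chi_n=\phi_n(p\,\cdot\,p)$ satisfies $\|\phi_n-\chi_n\|\leq2\tau$, and so $\|\phi_n^2-\chi_n^2\|\leq4\tau$.

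Decomposing the GNS representation of $\phi_n$, we can write
\[
\chi_n=\sum_{a,b\in F}\omega^{w_0}_{ab}\,\mu_{n,ab},\qquad\mu_{n,ab}\in M(T),\quad\|\mu_{n,ab}\|\leq1 .
\]
By Lemma~\ref{lem:rank one}~(1), a measure can be moved past $\omega^{w_0}_{ab}$ without changing its norm. So $\chi_n^2$ is a sum of $|F|^4$ terms $f\mu$, where $\|\mu\|\leq1$ and $f=\omega^{w_0}_{ab}\omega^{w_0}_{a'b'}$ does not depend on $n$. By Theorem~\ref{thm:grading}~(2), $f\in L^1$.

For $f\in L^1$, the map $\mu\mapsto f\mu$ is compact, because it has finite rank when $\hat f$ is finitely supported. Hence $\{\chi_n^2\}$ is totally bounded. Since $\tau$ was arbitrary, so is $\{\phi_n^2\}$.
\end{proof}

\begin{cor}\label{cor:uniform}
Let $\Pcal$ be a weak* compact set of nondegenerate states. Then there is an $m\geq1$ such that $\|\phi^m-h\|\leq\frac12$ for all $\phi\in\Pcal$.
\end{cor}

\begin{proof}
By Proposition~\ref{prop:square}, $h$ has an open neighborhood $\mathcal U$ in the state space such that $\|\psi^2-h\|\leq\frac12$ for all $\psi\in\mathcal U$. The open sets $\{\phi\mid\phi^k\in\mathcal U\}$ cover $\Pcal$ by Proposition~\ref{prop:weak}, so finitely many of them suffice. It remains to note that $\|\phi^n-h\|$ is nonincreasing in $n$.
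\end{proof}

\subsection{Two inner products}

We now use both inequalities in \eqref{eq:two contractions}. The next lemma is a quantitative form of a familiar fact: the fixed points of a Markov operator preserving a faithful state are invariant under its modular group.

\begin{lem}\label{lem:accretive}
Let $Q$ be a positive invertible operator on a finite-dimensional Hilbert space, and write $\xi=\sum_d\xi_d$ with $Q\xi_d=d\,\xi_d$. There is a constant $C_Q$ such that, whenever $G$ and $QG$ are accretive,
\[
|\la\xi_d,G\xi_d\ra|\leq C_Q\|\xi\|\min\big(\|G\xi\|,\|G^*\xi\|\big)\qquad\text{for all $\xi$ and $d$.}
\]
\end{lem}

\begin{proof}
Let $D$ be the diagonal matrix whose entries are the distinct eigenvalues of $Q$, and let $\mathbf1$ be the vector with all entries $1$. Consider the closed cone of matrices $g$ for which $g$ and $Dg$ are accretive. An accretive matrix has the same kernel as its adjoint. So, for $g$ in this cone,
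\[
\Ker g=\Ker Dg=\Ker g^*D=D^{-1}\Ker g .
\]
Since $\mathbf1$ is cyclic for $D$, the equation $g\mathbf1=0$ implies $g=0$. By compactness and homogeneity, $\|g\|$ is at most a constant times $\|g\mathbf1\|$ on the cone.

The matrix $g=(\la\xi_d,G\xi_{d'}\ra)_{d,d'}$ lies in the cone, and $(g\mathbf1)_d=\la\xi_d,G\xi\ra$. This gives the bound with $\|G\xi\|$. For the other bound, apply the same argument to $G^*$ and $Q^{-1}$.
\end{proof}

For the rest of this subsection, we fix $i\in I$ and a state $\phi$, and we write $\delta_i=\delta_i(\phi)$. Let $V$ be irreducible of lowest weight $-\varpi_i$. Choose an orthonormal weight basis $(v_j)_{j\geq0}$ in which $v_0$ is the lowest weight vector, and let $u_{jk}$ and $d_j$ be as in Section~\ref{subsec:coef}. Put
\[
Z=V\otimes\overline V,\qquad\zeta=v_0\otimes\bar v_0,\qquad G=1-\hat\phi\in\End(Z).
\]
By \eqref{eq:two contractions}, $G$ and $QG$ are accretive. Also, $Q\zeta=\zeta$ and $\la\zeta,G\zeta\ra=\delta_i$. We claim that
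\begin{equation}\label{eq:level}
|\la\eta,G\zeta\ra|+|\la\zeta,G\eta\ra|\leq C\delta_i\|\eta\|\qquad\text{whenever }Q\eta=\eta .
\end{equation}
Indeed, $d_j\neq d_0$ for $j\neq0$, so such an $\eta$ is a combination of $\zeta$ and of vectors $v_j\otimes\bar v_k$ with $j,k\neq0$. For the latter, the two inner products are constant multiples of $\phi(u_{j0}u_{k0}^*)$ and $\phi(u_{0j}u_{0k}^*)$. The unitarity of $(u_{jk})$ and of \eqref{eq:conjugate} gives
\[
1-x_i^*x_i=\sum_{j\neq0}u_{0j}u_{0j}^*=\sum_{j\neq0}\frac{d_j}{d_0}\,u_{j0}u_{j0}^* .
\]
Now \eqref{eq:level} follows from the Cauchy--Schwarz inequality for $\phi$.

\begin{lem}\label{lem:escape}
There are constants $\tau,C>0$, depending only on $K$ and $q$, with the following property. If $n\delta_i>C$, then $\delta_i(\phi^k)\geq\tau$ for some $k<n$.
\end{lem}

\begin{proof}
By \eqref{eq:level} and accretivity, there is an $s\in(0,1)$, independent of $\phi$, such that
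\[
\re\la\zeta+\eta,G(\zeta+\eta)\ra\geq\delta_i/2\qquad\text{whenever $Q\eta=\eta$ and $\|\eta\|\leq s$.}
\]
Put $\tau=s^2/2$, and suppose that $\delta_i(\phi^k)<\tau$ for all $k<n$. Since $\hat\phi$ is a contraction, $\|\hat\phi^k\zeta-\zeta\|^2\leq2\delta_i(\phi^k)<s^2$. So the vector $\xi=\frac1n\sum_{k=0}^{n-1}\hat\phi^k\zeta$ is within $s$ of $\zeta$, and so is its $Q$-fixed component $\xi_1$. On the other hand, $G\xi=(\zeta-\hat\phi^n\zeta)/n$. Lemma~\ref{lem:accretive} gives
\[
\delta_i/2\leq\re\la\xi_1,G\xi_1\ra\leq2C_Q/n .
\]
Thus $n\delta_i\leq4C_Q$.
\end{proof}

Let $Z'$ be the orthogonal complement of the $K_q$-invariant vectors in $Z$.

\begin{lem}\label{lem:eigenvalue}
The operator $G$ has an eigenvalue on $Z'$ of modulus at most $C\delta_i$.
\end{lem}

\begin{proof}
Let $\beta$ be the smallest modulus of an eigenvalue of $G$ on $Z'$. We may assume $\beta>0$.

We first show that $\|(G|_{Z'})^{-1}\|\leq C/\beta$, compare \cite{DS}. Take an orthonormal basis in which $G|_{Z'}=(a_{jk})$ is upper triangular. Accretivity gives $|a_{jk}|\leq2|a_{jj}a_{kk}|^{1/2}$. So the triangular matrix $(a_{jk}|a_{jj}a_{kk}|^{-1/2})$ has entries bounded by $2$ and diagonal entries of modulus one. Its inverse is bounded in terms of $\dim Z'$ alone, which proves the claim.

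Let $\zeta'$ be the component of $\zeta$ in $Z'$, so that $\|\zeta'\|^2=\delta_i(h)>0$. Choose $\xi\in Z'$ with $G^*\xi=\zeta'$. Then $\|\xi\|\leq C/\beta$, and
\begin{equation}\label{eq:pairing}
\delta_i(h)=\la\xi,G\zeta\ra=\sum_d\la\xi_d,G\zeta\ra .
\end{equation}
By \eqref{eq:level}, the term with $d=1$ has modulus at most $C\delta_i/\beta$.

Let $d\neq1$. The Cauchy--Schwarz inequality for the positive operators $G+G^*$ and $QG+G^*Q$ bounds the moduli of both
\[
\la\xi_d,G\zeta\ra+\la\xi_d,G^*\zeta\ra\qquad\text{and}\qquad d\,\la\xi_d,G\zeta\ra+\la\xi_d,G^*\zeta\ra
\]
by $C(\delta_i\re\la\xi_d,G\xi_d\ra)^{1/2}$. Subtracting and using Lemma~\ref{lem:accretive}, we obtain $|\la\xi_d,G\zeta\ra|\leq C(\delta_i/\beta)^{1/2}$. Hence \eqref{eq:pairing} gives
\[
\delta_i(h)\leq C\big(\delta_i/\beta+(\delta_i/\beta)^{1/2}\big),
\]
and therefore $\beta\leq C\delta_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
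The bound $\gap(\phi)\leq C\delta(\phi)$ follows from Lemma~\ref{lem:eigenvalue}.

Choose $\tau$ and $C$ so that Lemma~\ref{lem:escape} holds for all $i$, and define
\[
\Pcal=\bigcap_{i\in I}\{\chi\psi\mid\text{$\chi,\psi$ are states and }\delta_i(\chi)\geq\tau\}.
\]
This set is weak* compact. Its elements are nondegenerate, since Theorem~\ref{thm:grading}~(1) and \eqref{eq:mass} give
\[
\big(r_i(\chi\psi)\big)(1)=(r_i\chi)(1)\,(r_i\psi)(1)\leq1-\tau .
\]
Let $m$ be the integer that Corollary~\ref{cor:uniform} attaches to $\Pcal$. It depends only on $K$ and $q$.

Suppose $\delta(\phi)>0$, and put $n_0=\lfloor C/\delta(\phi)\rfloor+1\leq(C+1)/\delta(\phi)$. By Lemma~\ref{lem:escape}, $\phi^{n_0}\in\Pcal$, so $\|\phi^{mn_0}-h\|\leq\frac12$. Since $(\phi^a-h)(\phi^b-h)=\phi^{a+b}-h$, it follows that
\[
\|\phi^n-h\|\leq4\cdot2^{-n/(mn_0)}\leq4e^{-c\,\delta(\phi)\,n}.
\]
This estimate is trivial when $\delta(\phi)=0$. It implies $\gap(\phi)\geq1-e^{-c\delta(\phi)}$, which gives the lower bound after decreasing $c$.

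Finally, if $\phi$ is concentrated on $K_q^{(i)}$, then $\delta_i(\phi)=0$ by \eqref{eq:mass}. Conversely, if $\delta_i(\phi)=0$, then $\hat\phi\zeta=\zeta$. Thus $\delta_i(\phi^n)=0$ for all $n$, whereas $\delta_i(h)>0$. By Proposition~\ref{prop:weak}, $\phi$ is concentrated on a proper Levi subgroup.
\end{proof}

\section{Markov Laplacians}\label{sec:Levy}

\subsection{The spectral gap}

\begin{defn}
A \textbf{Markov Laplacian} is an operator $\square=\psi\triangleright$, where $\psi$ is a Hermitian linear functional on $\Cf^\infty(K_q)$ such that $\psi(1)=0$ and $\psi(f^*f)\leq0$ for all $f\in\Ker\epsilon$.
\end{defn}

By the Schoenberg correspondence, these conditions say that the convolution exponentials $\mu_t=\exp(-t\psi)$, $t\geq0$, are states. The semigroups $e^{-t\square}=\mu_t\triangleright$ are exactly the translation-invariant quantum Markov semigroups, see \cite{CFK} and \cite[Section~2.3]{Lee}. In contrast to \cite{Lee}, we do not require $\psi$ to be central.

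We regard $\square$ as the closed operator on $L^2(K_q)$ that is the direct sum of its finite-dimensional blocks. Put
\[
\gap(\square)=\inf\re\Sp\big(\square|_{L^2_0(K_q)}\big),\qquad\delta(\square)=\min_{i\in I}\psi(x_i^*x_i).
\]

\begin{thm}\label{thm:Levy gap}
There are constants $c,C>0$, depending only on $K$ and $q$, such that every Markov Laplacian satisfies
\[
c\,\delta(\square)\leq\gap(\square)\leq C\,\delta(\square),\qquad\|\mu_t-h\|\leq4e^{-c\,\delta(\square)\,t}.
\]
Moreover, $\delta(\square)=0$ if and only if all the $\mu_t$ are concentrated on a common proper Levi subgroup.
\end{thm}

If $\square$ is symmetric, the lower bound is the Poincar\'e inequality
\[
h(f^*\square f)\geq c\,\delta(\square)\,\big(h(f^*f)-|h(f)|^2\big),\qquad f\in\Cf^\infty(K_q).
\]

Before giving the proof, we introduce the exit rates. By Theorem~\ref{thm:grading}, the function $t\mapsto(r_i\mu_t)(1)\in[0,1]$ turns sums into products. It is therefore monotone, and
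\[
(r_i\mu_t)(1)=e^{-\kappa_it}\quad(t>0)\qquad\text{for some }\kappa_i\in[0,\infty].
\]
We call $\kappa_i$ the \textbf{rate of exit from $K_q^{(i)}$}.

\begin{proof}[Proof of Theorem~\ref{thm:Levy gap}]
We have $\delta_i(\mu_t)/t\to\psi(x_i^*x_i)$ as $t\to0$. Apply Theorem~\ref{thm:gap} to the $n$-th power of $\mu_{t/n}$ and let $n\to\infty$. This gives the norm estimate. Taking Laplace transforms then gives the lower bound on $\gap(\square)$.

By Lemma~\ref{lem:eigenvalue}, $(1-\hat\mu_t)/t$ has an eigenvalue on $Z'$ of modulus at most $C\delta_i(\mu_t)/t$. Letting $t\to0$ gives the upper bound.

If $\delta(\square)=0$, this eigenvalue is $0$ for some $i$, so $\gap(\mu_1)=0$. By Theorem~\ref{thm:gap}, $\mu_1$ is concentrated on some $K_q^{(j)}$. Then $\kappa_j=0$, so all the $\mu_t$ are concentrated there. The converse follows from \eqref{eq:mass}.
\end{proof}

\subsection{The essential spectrum}

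Suppose $\kappa_i<\infty$. Then $\|\mu_t-r_i\mu_t\|=1-e^{-\kappa_it}$ tends to $0$ with $t$. So $e^{\kappa_it}r_i\mu_t$ is a weak* continuous convolution semigroup of states on $K_q^{(i)}$. Let $\square_i$ be its Markov Laplacian, acting on $L^2(K_q^{(i)})$.

\begin{thm}\label{thm:Levy ess}
For every Markov Laplacian,
\[
\Spe(\square)=\bigcup_{i\,:\,\kappa_i<\infty}\big(\kappa_i+\Sp(\square_i)\big),\qquad\inf\re\Spe(\square)=\min_{i\in I}\kappa_i .
\]
Moreover, the following are equivalent:
\begin{enumerate}
\item $\square$ has compact resolvent;
\item $\kappa_i=\infty$ for all $i\in I$;
\item $\mu_t\in L^1(K_q)$ for all $t>0$.
\end{enumerate}
\end{thm}

\begin{proof}
The state $\chi=\int_0^\infty e^{-t}\mu_t\,dt$ satisfies $\chi\triangleright=(1+\square)^{-1}$. By Corollary~\ref{cor:limit}~(1) and dominated convergence, $r_i\chi=\int_0^\infty e^{-t}r_i\mu_t\,dt$. Hence $(r_i\chi)\triangleright$ equals $(1+\kappa_i+\square_i)^{-1}$ if $\kappa_i<\infty$, and equals $0$ otherwise.

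For $z\neq-1$, the operator $\square-z$ is Fredholm if and only if $(1+\square)^{-1}-(1+z)^{-1}$ is. Invertibility of $\kappa_i+\square_i-z$ is detected by the resolvent in the same way. The first formula therefore follows from Theorem~\ref{thm:HVZ} applied to $\chi$. The second follows from the first, since $\Sp(\square_i)$ contains $0$ and lies in the closed right half-plane.

If some $\kappa_i$ is finite, then $\Spe(\square)\neq\emptyset$ and $r_i\mu_t\neq0$, so (1) and (3) both fail. Now assume (2). Then $\mu_t\in J^I$ for all $t>0$. Each $\mu_t$ is a product of $\ell(w_0)+1$ such states, so Theorem~\ref{thm:grading}~(3) gives (3). Thus $\hat\mu_t\in c_0$ for $t>0$. By dominated convergence $\hat\chi\in c_0$, which is (1).
\end{proof}

\begin{ex}
Markov Laplacians with compact resolvent exist on every $K_q$. Since $h$ is faithful, there are states $\phi_k\in L^1$ that converge to $\epsilon$ in the weak* topology. After passing to a subsequence, $\psi=\sum_k(\epsilon-\phi_k)$ converges pointwise on $\Cf^\infty(K_q)$ and defines a Markov Laplacian. The inequality $\mu_t(x_i^{*n}x_i^n)\geq e^{-\kappa_it}$ gives
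\[
\kappa_i\geq\psi(x_i^{*n}x_i^n)=\sum_k\big(1-\phi_k(x_i^{*n}x_i^n)\big).
\]
Each term is nonnegative, and tends to $1$ as $n\to\infty$ by Corollary~\ref{cor:limit}~(1). Hence $\kappa_i=\infty$ for all $i$.
\end{ex}

Our arguments leave the following question open.

\begin{ques}
What are the best constants in Theorem~\ref{thm:gap}, and how do they behave as $q\to1$?
\end{ques}

\begin{thebibliography}{99}

\bibitem{BdS} Y.~Benoist and N.~de Saxc\'e, \emph{A spectral gap theorem in simple Lie groups}, Invent. Math. \textbf{205} (2016), 337--361.

\bibitem{BG1} J.~Bourgain and A.~Gamburd, \emph{On the spectral gap for finitely-generated subgroups of $SU(2)$}, Invent. Math. \textbf{171} (2008), 83--121.

\bibitem{BG2} J.~Bourgain and A.~Gamburd, \emph{A spectral gap theorem in $SU(d)$}, J. Eur. Math. Soc. \textbf{14} (2012), 1455--1511.

\bibitem{CLR} P.~Caputo, T.~M.~Liggett, and T.~Richthammer, \emph{Proof of Aldous' spectral gap conjecture}, J. Amer. Math. Soc. \textbf{23} (2010).

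\bibitem{CFK} F.~Cipriani, U.~Franz, and A.~Kula, \emph{Symmetries of L\'evy processes on compact quantum groups, their Markov semigroups and potential theory}, J. Funct. Anal. \textbf{266} (2014), arXiv:1210.6768.

\bibitem{DS} E.~B.~Davies and B.~Simon, \emph{Eigenvalue estimates for non-normal matrices and the zeros of random orthogonal polynomials on the unit circle}, J. Approx. Theory \textbf{141} (2006).

\bibitem{FST} U.~Franz, A.~Skalski, and R.~Tomatsu, \emph{Idempotent states on compact quantum groups and their classification on $U_q(2)$, $SU_q(2)$, and $SO_q(3)$}, J. Noncommut. Geom. \textbf{7} (2013).

\bibitem{Fr} A.~Freslon, \emph{Cut-off phenomenon for random walks on free orthogonal quantum groups}, Probab. Theory Related Fields \textbf{174} (2019).

\bibitem{GJS} A.~Gamburd, D.~Jakobson, and P.~Sarnak, \emph{Spectra of elements in the group ring of $SU(2)$}, J. Eur. Math. Soc. \textbf{1} (1999), 51--85.

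\bibitem{Lee} H.~Lee, \emph{Laplacians on $q$-deformations of compact semisimple Lie groups}, arXiv preprint (2024).

\bibitem{McC} J.~P.~McCarthy, \emph{The ergodic theorem for random walks on finite quantum groups}, arXiv:2004.01234.

\bibitem{NT} S.~Neshveyev and L.~Tuset, \emph{Quantized algebras of functions on homogeneous spaces with Poisson stabilizers}, Comm. Math. Phys. \textbf{312} (2012), arXiv:1103.4346.

\bibitem{NTbook} S.~Neshveyev and L.~Tuset, \emph{Compact quantum groups and their representation categories}, Cours Sp\'ecialis\'es 20, Soci\'et\'e Math\'ematique de France, 2013.

\bibitem{PS} O.~Pikhurko and K.~Sakamoto, \emph{A zero-one law for the spectral gap property of pairs in $SU(2)$}, arXiv:2603.17869.

\bibitem{Rag} D.~L.~Ragozin, \emph{Central measures on compact simple Lie groups}, J. Funct. Anal. \textbf{10} (1972).

\bibitem{RS} M.~Reed and B.~Simon, \emph{Methods of modern mathematical physics IV: Analysis of operators}, Academic Press, 1978.

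\bibitem{RY} N.~Reshetikhin and M.~Yakimov, \emph{Quantum invariant measures}, Comm. Math. Phys. \textbf{224} (2001).

\bibitem{So} Ya.~S.~Soibelman, \emph{Algebra of functions on a compact quantum group and its representations}, Leningrad Math. J. \textbf{2} (1991).

\bibitem{VS} L.~L.~Vaksman and Ya.~S.~Soibelman, \emph{An algebra of functions on the quantum group $SU(2)$}, Funct. Anal. Appl. \textbf{22} (1988).

\bibitem{VY} C.~Voigt and R.~Yuncken, \emph{Complex semisimple quantum groups and representation theory}, Lecture Notes in Mathematics 2264, Springer, 2020.

\end{thebibliography}

\end{document}
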